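\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\si}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dip}[1]{^{[#1]}}
\newcommand{\ex}[1]{^{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cohomology rings of extended powers through Shapiro's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
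\subjclass[2020]{20J06, 20B30}

\begin{abstract}
Guerra, Salvatore and Sinha proved that the mod-$p$ cohomology of the extended
powers of a space is a universal Hopf ring with divided powers over the
cohomology of symmetric groups. We give a short proof, valid over every field.
Shapiro's lemma expresses this cohomology as a coproduct of copies of the
cohomology of symmetric groups, and we build the universal map one factor at a
time. The proof uses no homology operations and no calculation for symmetric
groups.
\end{abstract}

\maketitle

\section{Introduction}

The extended powers of a space $X$ are the homotopy quotients
$\tilde D_nX=E\si_n\times_{\si_n}X^n$. They are the source of Steenrod's
reduced powers \cite{SE62}, their stable versions define $H_\infty$ ring spectra
\cite{BMMS86}, and the group completion of their union is the free infinite loop
space on $X_+$ \cite{BP72,CLM76}.

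Cup products on these spaces become tractable when all $n$ are treated at once
and the transfer product of Strickland and Turner \cite{ST97} is brought in. For
$X$ a point, the resulting Hopf ring was calculated by Giusti, Salvatore and Sinha
\cite{GSS12} and by Guerra \cite{Gue17}. Write $A$ for this Hopf ring, enlarged at
odd primes by the cohomology with coefficients in the sign representation. The main
theorem of Guerra, Salvatore and Sinha \cite[Theorems 2.37 and 2.38]{GSS24} treats
general $X$. It says that the cohomology of the extended powers has divided powers,
and is obtained from $A$ by adjoining $H^*(X)$ universally, subject to two families
of relations. See \cite[Chapter 4]{Gue18} for earlier work on these spaces and
\cite{GJ23} for an application.

The proof in \cite{GSS24} passes through homology. It starts from the bases of
Dyer--Lashof operations in \cite{CLM76} and their sign-twisted analogues, and
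dualizes these to calculate $A$. It then constructs the universal object
abstractly, using the structure theory of Hopf algebras with divided powers, and
shows that its primitives pair perfectly with the indecomposables in homology.

None of these steps is needed, because a statement relative to $A$ can be proved
without knowing $A$. We work with the functor
\[
E(U)=\bigoplus_{n\ge 0}H^*(\si_n;U^{\otimes n})
\]
of a vector space $U$, and use two facts. First, $E$ turns direct sums into tensor
products, by Shapiro's lemma. Second, cup product with the divided powers of a
class $x\in H^*(X)$ is $E$ applied to multiplication by $x$. The second fact makes
both families of relations instances of naturality. Together the two facts show
that, under the transfer product, our cohomology is a coproduct with one factor
taken from $A$ for each basis element of $H^*(X)$. The universal map can then be
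written down. The first fact also replaces the double coset calculations
behind the Hopf ring axioms.

The first fact is not new. It says that $E$ is an exponential functor in the sense
of \cite{FFSS99}. Touz\'e \cite[Section 4]{Tou18} used its homology version to
recover, without Dyer--Lashof operations, the calculations of
$H_*(\si_n;U^{\otimes n})$ by Cohen, Hemmer and Nakano \cite{CHN10}. That is the
closest precedent for our method, and the formal passage from exponential functors
to bialgebras is also found there. What we add is the treatment of cup products,
divided powers and the universal property. The operations themselves, and the idea
of checking the divided powers identities by comparing indices of subgroups, are
taken from \cite{GSS24}.

Section~\ref{sec:structure} constructs the algebraic structure and closes with the
precise statement, Theorem~\ref{main}. A reader who knows \cite{GSS24} can go from
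Lemma~\ref{shapiro} and Definition~\ref{def:EP} directly to that statement and to
its proof in Section~\ref{sec:proof}. Section~\ref{sec:further} treats based spaces.
We do not revisit the calculation of $A$ itself or the applications to infinite loop
spaces, which are separate results of \cite{GSS24}.

\tableofcontents

\section{Algebraic structure on the cohomology of extended powers}
\label{sec:structure}

\subsection{Preliminaries}

Fix a field $k$ of characteristic $p\geq 0$. Vector spaces are graded by a
{\bf parity} $t\in\Z/2$, and tensor products, permutations and commutativity follow
the Koszul sign rule. On chain complexes and on the cohomology of spaces, parity is
degree modulo two. When $p=2$ there are no signs, and we declare all elements to be
even. Elements are always homogeneous in the gradings at hand.

A {\bf resolution} for a finite group $G$ is a resolution $F\to k$ by $kG$-modules,
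which need not be projective. An equivariant cocycle $f\colon F\to M$ defines a class
in $H^*(G;M)$, by composition with a comparison map from a projective resolution.
Composing $f$ with a map of resolutions does not change its class. Cross products are
represented by tensor products of cocycles. If $f$ is only equivariant for $K\le G$,
then the transfer of its class is represented by
$\sum_{\sigma\in G/K}\sigma f\sigma^{-1}$.

We use the following standard facts \cite{Bro82}. Restriction and transfer are
transitive, $\tr_K^G\res^G_K$ is multiplication by $[G:K]$, and
$a\cup\tr b=\tr(\res a\cup b)$. An element of $G$, acting on $M$ and by conjugation
on $G$, induces the identity of $H^*(G;M)$. As finite groups have projective
resolutions of finite type, cohomology commutes with filtered unions of
coefficients, and the cross product is an isomorphism
$H^*(G;M)\otimes H^*(G';M')\cong H^*(G\times G';M\otimes M')$.

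In \cite{GSS24} the cohomology of extended powers is handled throughout as group
cohomology. This rests on a classical result of Nakaoka \cite{Nak61}, whose proof
we recall.

\begin{proposition}\label{nakaoka}
Suppose that $V=H^*(X;k)$ is of finite type. For $G\le\si_n$ and $e\in\{0,1\}$ there
are isomorphisms
\[
H^*(E\si_n\times_GX^n;\sgn^e)\cong H^*(G;V^{\otimes n}\otimes\sgn^e)
\]
which respect restrictions, transfers, cross products and cup products.
\end{proposition}

\begin{proof}
Choose a chain map $j_X\colon H_*(X)\to C_*(X)$ inducing the identity on homology.
Composing $j_X^{\otimes n}$ with the shuffle map gives an equivariant
quasi-isomorphism $H_*(X)^{\otimes n}\to C_*(X^n)$. Apply
$\Hom_G(F\otimes-,\sgn^e)$, with $F=C_*(E\si_n)$. The resulting isomorphisms respect
restrictions and transfers, and also cross products because the shuffle map is
associative and symmetric.

Homotopic chain maps induce equivariantly homotopic maps on
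$F\otimes(-)^{\otimes n}$ \cite[Lemma 1.1]{May70}. So the isomorphisms are
independent of $j_X$ and natural in $X$. Taking $j_{X\times X}$ to be the shuffle
product of $j_X$ with itself shows that they respect the external product, which has
values in the cohomology of $E\si_n\times_G(X\times X)^n$. Naturality for the
diagonal of $X$ now gives the cup product.
\end{proof}

\subsection{Component Hopf rings and divided powers}

A {\bf connected algebra} is a commutative algebra $(C,\odot,\one)$, graded by parity
and by a {\bf component} $n\geq0$, with $C_0=k\one$. Maps of these preserve parity
and component.

\begin{definition}[\cite{Car55}]
{\bf Divided powers} on a connected algebra assign even elements $a\dip r\in C_{nr}$,
for $r\ge0$, to each even $a\in C_n$ with $n\geq1$, so that
\begin{itemize}
\item[(D1)] $a\dip0=\one$, $a\dip1=a$, and $(\lambda a)\dip r=\lambda^ra\dip r$ for
$\lambda\in k$;
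\item[(D2)] $(a+b)\dip r=\sum_{i+j=r}a\dip i\odot b\dip j$;
\item[(D3)] $a\dip i\odot a\dip j=\binom{i+j}{i}a\dip{i+j}$;
\item[(D4)] $(a\dip q)\dip r=\frac{(qr)!}{(q!)^r\,r!}\,a\dip{qr}$ for $q\geq1$;
\item[(D5)] for $r\geq2$, the element $(a\odot b)\dip r$ is
$a^{\odot r}\odot b\dip r$ if $a$ and $b$ are even, and is zero if $a$ and $b$ are odd.
\end{itemize}
\end{definition}

As usual, (D2) prescribes the operations on inhomogeneous sums, and one sets
$a\dip r=0$ for odd $a$ and $r\geq 2$.

\begin{lemma}\label{generators}
Let $\phi_i\colon C^{(i)}\to C$ and $f\colon C\to C'$ be algebra maps between connected
algebras with divided powers, and suppose that the images of the $\phi_i$ generate
$C$. If all $\phi_i$ and all $f\phi_i$ preserve divided powers, then so does $f$.
\end{lemma}

\begin{proof}
Consider the even $a$ such that $f(a\dip r)=f(a)\dip r$ for all $r$. They include the
even elements in the images of the $\phi_i$ and, by (D5), every product of two odd
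elements. They are closed under products by (D5), and under linear combinations by
(D1) and (D2). So they include all even elements of positive component.
\end{proof}

In particular the divided powers on $C\otimes C$ are characterized by the requirement
that both inclusions of $C$ preserve them.

\begin{definition}\label{def:hopf}
A {\bf component Hopf ring} is a vector space $B$ graded by {\bf dimension} $d$,
component $n$ and {\bf sign degree} $e\in\Z/2$, with parity $t=d+ne$. When $p=2$ only
$e=0$ occurs, and $t=0$. Write $B^e$ and $B_n$ for the parts of sign degree $e$ and of
component $n$. We require the following structure.
\begin{itemize}
\item[(H1)] Each $(B^e,\odot,\one^e,\Delta)$ is a connected, commutative and
cocommutative bialgebra, graded by $d$ and $n$.
\item[(H2)] Each $(B_n,\cdot)$ is an associative algebra with unit $u_n$, graded by $d$
and $e$, in which $a\cdot b=(-1)^{t(a)t(b)+ne(a)e(b)}\,b\cdot a$. Moreover
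$\one^e\cdot\one^{e'}=\one^{e+e'}$, and $B_n\cdot B_m=0$ for $n\neq m$.
\item[(H3)] We have $\Delta(a\cdot b)=\Delta a\cdot\Delta b$ and, writing
$\Delta a=\sum a'\otimes a''$,
\[
a\cdot(b\odot c)=\sum(-1)^{t(a'')t(b)}(a'\cdot b)\odot(a''\cdot c).
\]
\end{itemize}
A {\bf morphism} preserves the gradings, the products and their units, and the
coproduct. We say $B$ has {\bf additive divided powers} if each $(B^e,\odot)$ has
divided powers which are preserved by $\Delta$, with $d(a\dip r)=r\,d(a)$ and
$u_n=u_1\dip n$.
\end{definition}

Antipodes exist by connectedness, so Hopf rigs and Hopf rings are the same here.
The sign in (H2) is the usual one for graded Hopf rings \cite{RW77}. Since
$ne(a)e(b)$ is additive in $n$, it turns the distributive law into its mirror image
\[
(b\odot c)\cdot a=\sum(-1)^{t(c)t(a')}(b\cdot a')\odot(c\cdot a'').
\]

At odd primes these objects are called super-Hopf rings in \cite{GSS24}, and $t$ is
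called the total degree. There $\one^0$ and $\one^1$ are identified, and the transfer
product of classes of positive component and unequal sign degree is defined to be
zero. One passes between the two conventions with no change to objects or morphisms.

\subsection{Extended powers of a vector space}

\begin{definition}
For a vector space $U$, let $E_n(U)=H^*(\si_n;U^{\otimes n})$ and
$E(U)=\bigoplus_{n\ge0}E_n(U)$. The parity of a class is that of a representing cocycle.
For $a\in E_n(U)$ and $b\in E_m(U)$, the {\bf transfer product} and {\bf coproduct} are
\[
a\odot b=\tr_{\si_n\times\si_m}^{\si_{n+m}}(a\times b),\qquad
\Delta a=\sum_{i+j=n}\res^{\si_n}_{\si_i\times\si_j}a\in E(U)\otimes E(U).
\]
\end{definition}

These operations are natural for even linear maps of $U$. They are associative and
coassociative by transitivity. They are commutative and cocommutative by invariance
under conjugation, since exchanging two blocks of letters acts on the coefficients by
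the Koszul symmetry.

\begin{lemma}\label{shapiro}
Let $i_1,i_2$ and $p_1,p_2$ be the inclusions and projections of $U_1\oplus U_2$. The
algebra map
\[
\mu\colon E(U_1)\otimes E(U_2)\to E(U_1\oplus U_2),\qquad
a\otimes b\mapsto E(i_1)a\odot E(i_2)b,
\]
is an isomorphism, with inverse $(E(p_1)\otimes E(p_2))\circ\Delta$.
\end{lemma}

\begin{proof}
For $i+j=n$ put $K=\si_i\times\si_j$ and $N=U_1^{\otimes i}\otimes U_2^{\otimes j}$. The
summand of $(U_1\oplus U_2)^{\otimes n}$ with exactly $i$ factors from $U_1$ is
$M=\bigoplus_{\sigma\in\si_n/K}\sigma N$. The two maps in the statement are the direct
sums, over $i$ and $j$, of maps between $E_i(U_1)\otimes E_j(U_2)=H^*(K;N)$ and
$H^*(\si_n;M)$. The first sends a cocycle $f$ to $\sum_\sigma\sigma f\sigma^{-1}$, and
the second composes a cocycle with the projection $M\to N$. These are mutually inverse
already on cochains, which is Shapiro's lemma.
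\end{proof}

Let $\delta\colon U\to U\oplus U$ be the diagonal. As $p_1\delta$ and $p_2\delta$ are
the identity and $\Delta$ is natural, the lemma gives
\begin{equation}\label{coproduct}
\Delta=\mu^{-1}\circ E(\delta).
\end{equation}
Thus $\Delta$ is an algebra map, and $E(U)$ is a bialgebra.

\subsection{Divided powers for the transfer product}

We use the total power operation of Steenrod and Evens \cite{SE62,Eve91}. If
$f\colon F\to M$ is an even cocycle for $G$, then
$f^{\otimes r}\colon F^{\otimes r}\to M^{\otimes r}$ is a cocycle for
$G\wr\si_r=G^r\rtimes\si_r$. Its class $P_r(a)$ depends only on the class $a$ of $f$.
Indeed, it is unchanged when $f$ is composed with a map of resolutions, and two
representatives of $a$ on a projective resolution $F$ are the two ends of a cocycle on
the resolution $I\otimes F$, where $I$ is the chain complex of an interval. Expanding
the tensor power of a sum over cosets gives
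\begin{equation}\label{powertransfer}
P_r\circ\tr_K^G=\tr_{K\wr\si_r}^{G\wr\si_r}\circ P_r .
\end{equation}

\begin{proposition}\label{divided}
The operations $a\dip r=\tr_{\si_n\wr\si_r}^{\si_{nr}}P_r(a)$, for even $a\in E_n(U)$
with $n\geq 1$, are divided powers on $E(U)$. They are natural in $U$ and are preserved
by $\Delta$.
\end{proposition}

\begin{proof}
Naturality and (D1) are clear. Let $f$ and $g$ represent $a$ and $b$, on the same
resolution if their components agree. In that case $a\dip i\odot b\dip j$ is the
transfer of $f^{\otimes i}\otimes g^{\otimes j}$ from
$(\si_n\wr\si_i)\times(\si_n\wr\si_j)$. So (D2) follows from
\[
(f+g)^{\otimes r}=\sum_{i+j=r}\ \sum_{\sigma\in\si_r/(\si_i\times\si_j)}
\sigma(f^{\otimes i}\otimes g^{\otimes j})\sigma^{-1}.
\]
The left side of (D3) is the transfer of $f^{\otimes(i+j)}$ from the same subgroup,
which has index $\binom{i+j}{i}$ in $\si_n\wr\si_{i+j}$. By \eqref{powertransfer}, the
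left side of (D4) is the transfer of $f^{\otimes qr}$ from $(\si_n\wr\si_q)\wr\si_r$,
which has index $(qr)!/((q!)^rr!)$ in $\si_n\wr\si_{qr}$. Both identities follow since
$\tr\circ\res$ is multiplication by the index.

For (D5), let $a\in E_n(U)$ and $b\in E_m(U)$ both have parity $t$. Put
$L=(\si_n\wr\si_r)\times(\si_m\wr\si_r)$, and let $K\le L$ consist of the pairs whose
two images in $\si_r$ agree. Apply \eqref{powertransfer}, and conjugate so that the
blocks of size $n$ come first. This shows that $(a\odot b)\dip r$ is the transfer from
$K$ of $\pm f^{\otimes r}\otimes g^{\otimes r}$, with sign $+$ if $t=0$. The elements
$(\sigma,1)$ with $\sigma\in\si_r$ represent $L/K$, so $\tr_K^L$ multiplies this cocycle
by $\sum_\sigma\sgn(\sigma)^t$. For $t=1$ the result is zero. For $t=0$ we obtain
$r!\,a\dip r\odot b\dip r$, which is $a^{\odot r}\odot b\dip r$ by (D3).

Finally, $E(i_1)$ and $E(i_2)$ preserve divided powers by naturality. So $\mu$
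identifies the divided powers of $E(U\oplus U)$ with those of $E(U)\otimes E(U)$. As
$E(\delta)$ also preserves divided powers, so does $\Delta$, by \eqref{coproduct}.
\end{proof}

\subsection{Extended powers of an algebra}

Let $V$ be a unital graded commutative $k$-algebra. For $p\ne2$ let
$\rho=k[s]/(s^2+1)$, where $s$ is odd and has dimension zero. For $p=2$ let $\rho=k$.
Form the algebra $W=V\otimes\rho$ using the Koszul rule, and write
\[
\rho^e=ks^e,\qquad W^e=V\otimes\rho^e,\qquad x_e=x\otimes s^e\qquad(e\in\{0,1\}),
\]
with only $e=0$ when $p=2$. Sums of indices are read modulo two. Multiplication in $W$
is given by
\begin{equation}\label{W}
x_e\,y_{e'}=(-1)^{e\,t(y_{e'})}(xy)_{e+e'}
=(-1)^{t(x_e)t(y_{e'})+ee'}\,y_{e'}\,x_e .
\end{equation}
Each $x\in V$ has exactly one even copy, namely $\bar x=x_{t(x)}$. By \eqref{W} we have
$\bar x\,\bar y=\overline{xy}$, which is the reason for taking $s^2=-1$.

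\begin{definition}\label{def:EP}
Let $EP(V)=\bigoplus_eE(W^e)$, where the summand $E(W^e)$ has sign degree $e$. The
dimension of a class is its cohomological degree plus the dimension of its
coefficients. The product $\cdot$ on component $n$ is the cup product, with
coefficients multiplied in the algebra $W^{\otimes n}$. For a space $X$, put
$H^*_{EP}(X_+)=EP(H^*(X;k))$.
\end{definition}

\begin{proposition}\label{structure}
$EP(V)$ is a component Hopf ring with additive divided powers, naturally in $V$. Its
first component is the algebra $W$.
\end{proposition}

\begin{proof}
We have already established (H1) and the divided powers. Cup product is associative,
with unit $u_n=1^{\otimes n}=u_1\dip n$. By \eqref{W}, the multiplication
$W^e\otimes W^{e'}\to W^{e+e'}$ is commutative up to the scalar $(-1)^{ee'}$. On $n$-th
tensor powers this scalar becomes $(-1)^{nee'}$, which gives (H2). The first half of
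(H3) holds because restriction and cross product are multiplicative. The second half
is the formula $a\cdot\tr(b\times c)=\tr(\res a\cdot(b\times c))$. The last claim holds
because $\si_1$ is trivial.
\end{proof}

\begin{remark}\label{signs}
The odd symbol $s$ accounts for the sign representation, as suspension does in
\cite[Remark 2.22]{GSS24}. Moving every $s$ to the right identifies $(W^e)^{\otimes n}$
with $V^{\otimes n}\otimes\sgn^e$, tensored on the right with a line of parity $ne$. So
the part of $EP(V)$ in degree $(d,n,e)$ is $H^d(\si_n;V^{\otimes n}\otimes\sgn^e)$, as in
\cite{GSS24}. In the setting of Proposition~\ref{nakaoka} this is
$H^d(\tilde D_nX;\sgn^e)$. In these terms the Koszul rule gives
\[
a\odot b=(-1)^{n(a)e(a)d(b)}\tr(a\times b),\qquad
a\cdot b=(-1)^{ne(a)d(b)+\binom{n+1}{2}e(a)e(b)}\,a\cup b .
\]
The first sign, and its counterpart for $\Delta$, are those of
\cite[Definition 2.20]{GSS24}. The second is not part of the definitions there, but
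relation (R1) below requires such a sign, because
$x^{\otimes n}\cup y^{\otimes n}=(-1)^{\binom n2}(xy)^{\otimes n}$ for odd $x$ and $y$.
It depends only on degrees, so it can be inserted into or removed from any trigraded
object without affecting morphisms. Removing it turns the rule in (H2) into graded
commutativity with respect to dimension. In sign degree zero, which is ordinary
cohomology, both signs are trivial.
\end{remark}

\subsection{Statement of the main result}

Let $A=EP(k)=H^*_{EP}(S^0)$. Thus $A^e=E(\rho^e)=\bigoplus_nH^*(\si_n;\sgn^e)$, and
$A_1=\rho$.

\begin{definition}
Let $B$ be a component Hopf ring with additive divided powers. A {\bf $V$-structure} on
$B$ consists of a morphism $\pi\colon A\to B$ preserving divided powers, and a map of
graded algebras $\iota\colon W\to B_1$ which agrees with $\pi$ on $\rho$. Omitting $\pi$
and $\iota$ from the notation, we consider the relations
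\begin{align}
x_e\dip n\cdot y_{e'}\dip n&=(xy)_{e+e'}\dip n,\tag{R1}\\
x_e\dip{nm}\cdot z\dip n&=(x_e\dip m\cdot z)\dip n,\tag{R2}
\end{align}
for all even $x_e,y_{e'}\in W$, all even $z\in A_m$ with $m\geq1$, and all $n\geq0$.

An even class $a$ is {\bf standard non-nilpotent} if every $a\dip n$ is non-zero and
$\Delta a\dip n=\sum_{i+j=n}a\dip i\otimes a\dip j$.
\end{definition}

\begin{theorem}[Guerra--Salvatore--Sinha]\label{main}
Let $V$ be a graded commutative algebra over a field. Then $H=EP(V)$ is a component Hopf
ring with additive divided powers, and the unit of $V$ and the equality $H_1=W$ give it
a $V$-structure. For $x\ne0$ the class $x_e$ is standard non-nilpotent if it is even,
and primitive if it is odd. Relations {\rm(R1)} and {\rm(R2)} hold in $H$.

Moreover $H$ is universal. Let $B$ be any component Hopf ring with additive divided
powers and a $V$-structure.
\begin{enumerate}
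\item If {\rm(R1)} holds in $B$, there is a unique morphism of component Hopf rings
$f\colon H\to B$ which commutes with $\pi$ and sends $\bar x\dip n$ to $\bar x\dip n$ for
all $x$ and $n$. It also commutes with $\iota$.
\item If {\rm(R2)} holds in $B$ as well, then $f$ preserves divided powers. It is the
only such morphism which commutes with $\pi$ and $\iota$.
\end{enumerate}
\end{theorem}

For $V=H^*(X;\F_p)$ this gives \cite[Theorem 2.37]{GSS24} when $p=2$ and
\cite[Theorem 2.38]{GSS24} when $p$ is odd. The remaining relation of the latter,
$x_e\odot y_{e'}=0$ for $e\neq e'$, is the convention recalled after
Definition~\ref{def:hopf}. Part (1) is universality after forgetting divided powers, and
part (2) is the universal property of the object $H_{alg}$ of
\cite[Definition 2.41]{GSS24}.

\section{Presentation of the cohomology of extended powers}\label{sec:proof}

We first decompose $H$ under the transfer product, and then map out of the
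decomposition.

\subsection{Additive structure}

For $x\in V$, let $\ell_x\colon W^e\to W^{e+t(x)}$ be left multiplication by $\bar x$.
This is an even linear map.

\begin{lemma}\label{multiplication}
The class $\bar x\dip n$ is the invariant tensor $\bar x^{\otimes n}$, in cohomological
degree zero, and
\[
\bar x\dip n\cdot a=E(\ell_x)(a)\qquad\text{for all }a\in H_n.
\]
Consequently {\rm(R1)} and {\rm(R2)} hold in $H$.
\end{lemma}

\begin{proof}
The first claim holds because $\si_1\wr\si_n=\si_n$. Cup product with an invariant is
the map induced by multiplying the coefficients by that invariant. Multiplication by
$\bar x^{\otimes n}$ is $\ell_x^{\otimes n}$, with no signs since $\bar x$ is even. This
proves the formula. For even $a\in H_m$, naturality of divided powers now gives
\[
\bar x\dip{nm}\cdot a\dip n=E(\ell_x)(a\dip n)=(E(\ell_x)a)\dip n
=(\bar x\dip m\cdot a)\dip n .
\]
Taking $a=\bar y$ gives (R1), and taking $a=\pi(z)$ gives (R2).
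\end{proof}

Define $\phi_x\colon A\to H$ by $\phi_x(z)=\bar x\dip n\cdot\pi(z)$ for $z\in A_n$. By the
lemma, $\phi_x\colon A^{e+t(x)}\to H^e$ is $E$ applied to the injection
$\ell_x\colon\rho^{e+t(x)}\to W^e$. In particular it preserves $\odot$ and divided powers.

\begin{proposition}\label{decomposition}
Let $\mathcal B$ be an ordered homogeneous basis of $V$. For each $e$, the map
\[
\bigotimes_{x\in\mathcal B}A^{e+t(x)}\to H^e,\qquad
\bigotimes_xz_x\mapsto\bigodot_x\phi_x(z_x),
\]
where all but finitely many $z_x$ are $\one$, is an isomorphism. That is, the $\phi_x$
make $(H^e,\odot)$ the coproduct of the commutative algebras $A^{e+t(x)}$.
\end{proposition}

\begin{proof}
The space $W^e$ is the direct sum of the lines $\ell_x(\rho^{e+t(x)})=kx_e$ for
$x\in\mathcal B$. Apply Lemma~\ref{shapiro} repeatedly to each finite sum of these
lines, and pass to the union.
\end{proof}

\subsection{Constructing the universal map}

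We isolate the properties of the classes $\bar x\dip n$ which we use.

\begin{definition}
An {\bf exponential family} in a component Hopf ring $B$ assigns to each $x\in V$ and
$n\geq0$ a class $x\ex n$ of degree $(n\,d(x),\,n,\,t(x))$, so that
\begin{align*}
x\ex0&=\one^{t(x)}, & \Delta x\ex n&=\sum_{i+j=n}x\ex i\otimes x\ex j,\\
(\lambda x)\ex n&=\lambda^nx\ex n, & (x+y)\ex n&=\sum_{i+j=n}x\ex i\odot y\ex j,\\
1\ex n&=u_n, & (xy)\ex n&=x\ex n\cdot y\ex n .
\end{align*}
\end{definition}

All the classes $x\ex n$ are even. The series $[x]=\sum_nx\ex n$ are exponential elements
in the language of \cite{MRS26}, and they obey the relations $[x+y]=[x]\odot[y]$ and
$[xy]=[x]\cdot[y]$ familiar from \cite{RW77}.

If $B$ has a $V$-structure satisfying (R1), then $x\ex n=\bar x\dip n$ is an exponential
family. Only the coproduct formula is not an axiom or (R1). For it, note that $\bar x$
is primitive because it has component one, so that by (D2)
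\begin{equation}\label{grouplike}
\Delta\bar x\dip n=(\bar x\otimes\one+\one\otimes\bar x)\dip n
=\sum_{i+j=n}\bar x\dip i\otimes\bar x\dip j .
\end{equation}
By Lemma~\ref{multiplication}, this applies to $H$.

\begin{proposition}\label{universal}
Let $B$ be a component Hopf ring with a morphism $\pi\colon A\to B$ and an exponential
family. There is a unique morphism $f\colon H\to B$ which commutes with $\pi$ and
satisfies $f(\bar x\dip n)=x\ex n$ for all $x$ and $n$.
\end{proposition}

\begin{proof}
Define $\psi_x\colon A\to B$ by $\psi_x(z)=x\ex n\cdot\pi(z)$ for $z\in A_n$. Any $f$ as
in the statement satisfies
\begin{equation}\label{key}
f\circ\phi_x=\psi_x
\end{equation}
for all $x$, so it is unique by Proposition~\ref{decomposition}.

For existence, we note three properties of the $\psi_x$. Here $z,w\in A_n$.
\begin{itemize}
\item[(a)] $\psi_x\colon A^{e+t(x)}\to B^e$ is a map of bialgebras for $\odot$ and
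$\Delta$.
\item[(b)] $\psi_{\lambda x}(z)=\lambda^n\psi_x(z)$ and
$\psi_{x+y}(z)=\sum\psi_x(z')\odot\psi_y(z'')$.
\item[(c)] $\psi_x(z)\cdot\psi_y(w)=(-1)^{ne(z)t(y)}\,\psi_{xy}(z\cdot w)$.
\end{itemize}
For (a), insert the formula for $\Delta x\ex n$ into the two halves of (H3). For (b),
use the formulas for $(\lambda x)\ex n$ and $(x+y)\ex n$ and the mirror distributive law.
No signs arise in either case, since the $x\ex i$ and $y\ex j$ are even. For (c), move
$y\ex n$ past $\pi(z)$ using (H2). The $\phi_x$ have the same three properties, since
they are the maps $\psi_x$ for the exponential family $\bar x\dip n$ in $H$.

Fix a basis $\mathcal B$ of $V$. By (a) and Proposition~\ref{decomposition}, there are
maps of $\odot$-algebras $f\colon H^e\to B^e$ satisfying \eqref{key} for
$x\in\mathcal B$. They preserve the gradings and $\Delta$, as they do so on the
generators $\phi_x(z)$. By (b), the set of $x$ of a given dimension which satisfy
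\eqref{key} is closed under linear combinations. Hence \eqref{key} holds for every $x$.
The case $x=1$ says that $f$ commutes with $\pi$, and so preserves the units $u_n$.
Evaluating \eqref{key} on $u_n$ gives $f(\bar x\dip n)=x\ex n$.

It remains to prove that
\begin{equation}\label{mult}
f(a\cdot b)=f(a)\cdot f(b).
\end{equation}
Let $C$ be the span of all the $\phi_x(z)$. It generates each $H^e$ under $\odot$, and
$\Delta C\subseteq C\otimes C$ by (a). By (c) and \eqref{key}, equation \eqref{mult}
holds for $a,b\in C$. Suppose it holds for all $a\in C$ when $b=b_1$ and when $b=b_2$.
Then for $a\in C$ the distributive law gives
\[
f(a\cdot(b_1\odot b_2))
=\sum(-1)^{t(a'')t(b_1)}(fa'\cdot fb_1)\odot(fa''\cdot fb_2)
=fa\cdot f(b_1\odot b_2).
\]
So \eqref{mult} holds for $a\in C$ and all $b\in H$. In the same way, the mirror law
shows that the set of $a$ for which \eqref{mult} holds for all $b\in H$ is closed under
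$\odot$. This set is a subspace containing $C$, and so it is all of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{structure} provides the structure on $H$, and
Lemma~\ref{multiplication} gives the relations. Every $x_e$ has component one and so is
primitive. For $x\neq0$ we have $\bar x\dip n=\bar x^{\otimes n}\ne0$, so $\bar x$ is
standard non-nilpotent by \eqref{grouplike}.

For (1), apply Proposition~\ref{universal} to the exponential family $\bar x\dip n$ of
$B$. The resulting $f$ commutes with $\iota$ because the algebra $W$ is generated by
$\rho$ and the elements $\bar x$.

For (2), relation (R2) in $B$ says exactly that each $\psi_x=f\phi_x$ preserves divided
powers. The $\phi_x$ preserve divided powers and their images generate each $H^e$. So $f$
preserves divided powers by Lemma~\ref{generators}. Any morphism which preserves divided
powers and commutes with $\pi$ and $\iota$ satisfies the conditions of (1), and therefore
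equals $f$.
\end{proof}

\section{Further consequences}\label{sec:further}

Proposition~\ref{decomposition} turns any additive basis of $A$ into one of $H$. Since
$\phi_x$ preserves transfer products, the Hopf monomial basis of $A$ yields in this way
the basis of decorated Hopf monomials in \cite[Section 4.1]{GSS24}.

It also handles based spaces. For these, $H^*_{EP}(X)$ is obtained by applying
Definition~\ref{def:EP} to the non-unital algebra $\tilde H^*(X;k)$.

\begin{corollary}\label{based}
For a based space $X$, the map $H^*_{EP}(X)\to H^*_{EP}(X_+)$ is injective. Its image is
generated under $\odot$ by the classes $\bar x\dip n\cdot z$ with $x\in\tilde H^*(X;k)$
and $z\in A_n$.
\end{corollary}

\begin{proof}
Let $\mathcal B$ consist of $1$ and a basis of $\tilde H^*(X;k)$. The proof of
Proposition~\ref{decomposition} identifies the map with the inclusion of the tensor
factors indexed by $\mathcal B\setminus\{1\}$.
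\end{proof}

\begin{remark}
When divided powers are forgotten, the classes $\bar x\dip n$ must be kept as part of the
data, as they are in Theorem~\ref{main}(1). Otherwise uniqueness fails. Take $k=\F_2$ and
$X=S^1\vee S^2$, with generators $y$ and $x$ of dimensions one and two. Let $\gamma$
generate $H^1(\si_2;\F_2)$, so that $c=y\dip2\cdot\gamma^2$ is non-zero and primitive. Set
\[
1\ex n=u_n,\qquad y\ex n=y\dip n,\qquad x\ex n=\sum_{i+2j=n}x\dip i\odot c\dip j .
\]
This is an exponential family, because in positive components of $H^*_{EP}(X)$ all cup
products and all $\odot$-squares vanish. Proposition~\ref{universal} then gives a Hopf
ring endomorphism of $H$ which fixes $A$ and $H_1$ but sends $x\dip2$ to $x\dip2+c$.
\end{remark}

\begin{thebibliography}{BMMS86}

\bibitem[BP72]{BP72}
M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and their
associated groups}, Comment. Math. Helv. \textbf{47} (1972), 1--14.

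\bibitem[Bro82]{Bro82}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer,
1982.

\bibitem[BMMS86]{BMMS86}
R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra
and their applications}, Lecture Notes in Mathematics 1176, Springer, 1986.

\bibitem[Car55]{Car55}
H.~Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan
\textbf{7} (1954--1955).

\bibitem[CHN10]{CHN10}
F.~R. Cohen, D.~J. Hemmer and D.~K. Nakano, \emph{On the cohomology of Young modules for
the symmetric group}, Adv. Math. \textbf{224} (2010), 1419--1461.

\bibitem[CLM76]{CLM76}
F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces},
Lecture Notes in Mathematics 533, Springer, 1976.

\bibitem[Eve91]{Eve91}
L.~Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.

\bibitem[FFSS99]{FFSS99}
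V.~Franjou, E.~M. Friedlander, A.~Scorichenko and A.~Suslin, \emph{General linear and
functor cohomology over finite fields}, Ann. of Math. \textbf{150} (1999), 663--728.

\bibitem[GSS12]{GSS12}
C.~Giusti, P.~Salvatore and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric
groups}, J. Topol. \textbf{5} (2012), 169--198.

\bibitem[Gue17]{Gue17}
L.~Guerra, \emph{Hopf ring structure on the mod $p$ cohomology of symmetric groups},
Algebr. Geom. Topol. \textbf{17} (2017), 957--982.

\bibitem[Gue18]{Gue18}
L.~Guerra, \emph{Hopf ring structures on the cohomology of certain spaces}, PhD thesis,
Scuola Normale Superiore, 2018.

\bibitem[GJ23]{GJ23}
L.~Guerra and S.~Jana, \emph{Cohomology of complete unordered flag manifolds},
arXiv:2309.00429.

\bibitem[GSS24]{GSS24}
L.~Guerra, P.~Salvatore and D.~Sinha, \emph{Cohomology rings of extended powers and of
free infinite loop spaces}, Trans. Amer. Math. Soc. (2024). Numbering refers to
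arXiv:2304.06435.

\bibitem[May70]{May70}
J.~P. May, \emph{A general algebraic approach to Steenrod operations}, in: The Steenrod
algebra and its applications, Lecture Notes in Mathematics 168, Springer, 1970, 153--231.

\bibitem[MRS26]{MRS26}
D.~Mehrle, M.~Rose and N.~Stapleton, \emph{Partition functors and universal exponential
relations}, arXiv:2609.28368.

\bibitem[Nak61]{Nak61}
M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. \textbf{73}
(1961), 229--257.

\bibitem[RW77]{RW77}
D.~C. Ravenel and W.~S. Wilson, \emph{The Hopf ring for complex cobordism}, J. Pure Appl.
Algebra \textbf{9} (1977), 241--280.

\bibitem[SE62]{SE62}
N.~E. Steenrod and D.~B.~A. Epstein, \emph{Cohomology operations}, Annals of Mathematics
Studies 50, Princeton University Press, 1962.

\bibitem[ST97]{ST97}
N.~P. Strickland and P.~R. Turner, \emph{Rational Morava $E$-theory and $DS^0$}, Topology
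\textbf{36} (1997), 137--151.

\bibitem[Tou18]{Tou18}
A.~Touz\'e, \emph{On the structure of graded commutative exponential functors},
arXiv:1810.01623.

\end{thebibliography}

\end{document}
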